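\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\jx}{\langle x\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Growth at the free boundary under strong absorption]
{Growth at the free boundary for degenerate evolution equations with strong
absorption: a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B53, 35B65, 35K65, 35R35}
\keywords{Parabolic $p$-Laplacian, dead cores, sharp growth, Liouville theorems}

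\begin{abstract}
Da Silva, Ochoa and Silva stated that non-negative solutions of
$\Delta_p u-u_t=\lambda_0u_+^q$ with $u_t\ge0$ vanish to order
$\frac{p}{p-1-q}$ at free boundary points, for all $p\ge2$ and $0\le q<1$.
We show that their theorem is false when $q(p-1)\ge1$. We then prove it, with
no additional hypothesis on the solution, for $0\le q<q_*(N,p)$. The threshold
$q_*$ is always positive. It equals $\frac1{p-1}$ if $p=2$ or $N=1$, and in all
cases it is sharp for the uniform version of the estimate. The proof consists
of one blow-up, a Liouville theorem and two explicit barriers, and involves no
iteration.
\end{abstract}

\maketitle

\section{Introduction}

When a diffusing reactant is consumed at a rate that is not Lipschitz at zero
concentration, it can be exhausted in a whole region, called the \textit{dead
core} (cf.\ \cite{BS}). With degenerate diffusion, the model equation is
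\begin{equation}\label{eq}
   \Delta_p u-u_t=\lambda_0(x,t)\,u_+^q
   \quad\text{in}\quad \Omega_T:=\Omega\times(0,T).
\end{equation}
Here $\Omega\subset\R^N$ is a bounded domain, $p\ge2$, $0\le q<1$,
$0<\mathfrak m\le\lambda_0\le\mathfrak M$, and $u_+^0$ means $\chi_{\{u>0\}}$.
A constant is \textit{universal} if it depends only on
$N,p,q,\mathfrak m,\mathfrak M$. The scaling exponents of \eqref{eq} are
$$
   \alpha:=\frac{p}{p-1-q},\qquad \theta:=\alpha(1-q)=p-\alpha(p-2).
$$

Growth away from the dead core was studied by Choe and Weiss \cite{CW} for
$p=2$, and by Shahgholian \cite{Sh} for the $p$-parabolic obstacle problem.
The main theorem of da Silva, Ochoa and Silva \cite[Theorem 1.2]{dSOS} is
stated for all $p$ and $q$ as above. It concerns bounded weak solutions
$u\ge0$ with $u_t\ge0$, that is, non-decreasing in time. We call such
solutions \textit{admissible}. The theorem asserts that, if
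$\mathrm K\subset\Omega_T$ is compact and
$(x_0,t_0)\in\partial\{u>0\}\cap\mathrm K$, then
\begin{equation}\label{E}
   u(x,t)\le\mathfrak C\,\|u\|_{L^\infty(\Omega_T)}
   \Big(|x-x_0|+|t-t_0|^{\frac1\theta}\Big)^{\alpha}
\end{equation}
near $(x_0,t_0)$. The constant $\mathfrak C$ is to depend only on universal
parameters and on the intrinsic distance
$$
   d:=\dist(\mathrm K,\partial_p\Omega_T)
   =\inf_{(x,t)\in\mathrm K,\ (y,s)\in\partial_p\Omega_T}
   \Big(|x-y|+\|u\|_{L^\infty(\Omega_T)}^{\frac{p-2}{p}}|t-s|^{\frac1p}\Big).
$$

Our aim is a simpler proof of this estimate. It cannot be proved in the full
range stated, because it is false in part of that range.

\begin{theorem}[{\bf Failure of the estimate}]\label{ThmFalse}
Let $N\ge1$ and $\lambda_0\equiv1$.
\begin{enumerate}[\rm(a)]
\item If $q(p-1)>1$, there is an admissible solution with a free boundary
point near which \eqref{E} holds for no constant $\mathfrak C$.
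\item If $q(p-1)=1$, no constant depending only on universal parameters and
$d$ makes \eqref{E} true, even in a neighbourhood depending on $u$.
\end{enumerate}
\end{theorem}

With variable $\lambda_0$, there is an example that can be checked by hand.
Take $p=3$ and $q=\frac34$, so that $\alpha=\frac{12}5$. In $B_1\times(0,2)$ put
$$
   u=\tfrac14\xi^2+\xi^{5/2},\qquad \xi:=(x_1+t-1)_+ .
$$
Then $u_t=u_{x_1}\ge0$ and
$$
   \Delta_3u-u_t=u_{x_1}(2u_{x_1x_1}-1)
   =\tfrac{15}4\,\xi^{3/2}\big(1+5\sqrt\xi\big)
   =\frac{15\,(1+5\sqrt\xi)}{\sqrt2\,(1+4\sqrt\xi)^{3/4}}\;u^{3/4}.
$$
Thus $u$ is admissible. Yet $u(x,1)\ge\frac14(x_1)_+^2$, which is not
$O(|x|^{12/5})$.

The error in \cite{dSOS} is in the case $p>2$ of Lemma 3.1, where the blow-up
limit is claimed to be stationary. The lower bound used there for the
intrinsic distance from $Q^-_{2^{-j_k-1}}$ to $\partial_pQ^-_{2^{-j_k}}$
accounts only for the bottom of the cylinder, and is at least a constant times
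$k^{(p-2)/p}2^{-j_k}$. The lateral boundary, however, is at distance
$2^{-j_k-1}$.

Our main result is the corrected theorem. Only the range of $q$ is restricted.

\begin{theorem}[{\bf Improved regularity along the free boundary}]\label{ThmMain}
There is a number $q_*=q_*(N,p)$, with
\begin{equation}\label{qstar}
   0<q_*\le\frac1{p-1},\qquad\text{and}\qquad
   q_*=\frac1{p-1}\quad\text{if $p=2$ or $N=1$},
\end{equation}
such that the following holds for $0\le q<q_*$. Let $u$ be admissible and let
$(x_0,t_0)\in\partial\{u>0\}\cap\mathrm K$. Then \eqref{E} holds, with
$\mathfrak C=Cd^{-\alpha}$ and $C$ universal,
\begin{enumerate}[\rm(i)]
\item in a neighbourhood of $(x_0,t_0)$ in $\Omega_T$, whose size depends only
on universal parameters, $d$ and $\|u\|_{L^\infty(\Omega_T)}$;
\item at every point of $\Omega_T$ with $t\le t_0$.
\end{enumerate}
\end{theorem}

Part (i) is the assertion of \cite{dSOS}, and (ii) is a uniform version of it.
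For the uniform version the threshold cannot be raised.

\begin{theorem}[{\bf Sharpness of the threshold}]\label{ThmSharp}
Let $q_*<q<1$ and $\lambda_0\equiv1$. There are no constants
$\mathfrak C,r>0$, depending only on universal parameters and $d$, such that
\eqref{E} always holds for $t=t_0$ and $|x-x_0|\le r$.
\end{theorem}

In summary, the theorem of \cite{dSOS} holds for all $q$ when $p=2$. For every
$p$ and $N$ it holds when $q$ is zero or small. In one dimension it holds
exactly when $q(p-1)<1$. When $p>2$ and $N\ge2$ we do not compute $q_*$, and we
do not decide whether \eqref{E} survives for $q_*\le q<\frac1{p-1}$ in
neighbourhoods depending on $u$. The focusing solutions of Gil and V\'azquez
\cite{GV} suggest that this last range is not empty.

We briefly compare the arguments. The one in \cite{dSOS}, modelled on
\cite{Sh}, uses a set of doubling scales, a compactness lemma at those scales,
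a dyadic induction and a reduction to small absorption. We replace these four
steps by one blow-up, at the largest radius where the estimate fails. The
limit is a global solution of $v_t=\Delta_pv$ with controlled growth. For $p=2$
the strong minimum principle excludes it at once. For $p>2$ we exclude it by a
Liouville theorem, proved below, which takes the place of the invalid step.

Blow-up followed by a Liouville theorem is a standard scheme (cf.\ \cite{Si},
\cite{Se}). The use of barriers for later times and for non-degeneracy follows
\cite{Sh} and \cite{dSOS}, with different comparison functions. The travelling
waves behind Theorem \ref{ThmFalse} are known: see Hamydy \cite{Ha}, and
Herrero and V\'azquez \cite{HV} for the porous medium equation. Our
one-dimensional argument is a form of the Bernstein estimate for the pressure
(cf.\ \cite{Ar}, \cite{EV}).

Among recent works, Wang, da Silva and Jiang \cite{WSJ} prove a non-divergence
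analogue of \eqref{E} under the extra hypothesis $u_t\le A_0u^q$, which does
force a stationary blow-up limit. Lee, Lian, Yun and Zhang \cite{LLYZ} show
that solutions of $v_t=\Delta_pv$ have locally bounded time derivative. Kim
and Urbano \cite{KU} use estimates from \cite{LLYZ} to treat singular
absorption, where the growth exponent is below $\frac p{p-1}$. We need to reach
that exponent and pass it. We do so with a weighted energy inequality, and use
none of these three results.

Section \ref{Prelim} lists the classical tools and defines $q_*$. Section
\ref{Growth} proves the estimates of Theorem \ref{ThmMain}, and Section
\ref{Nondeg} proves non-degeneracy. Section \ref{Global} contains the proofs of
\eqref{qstar} and of Theorems \ref{ThmFalse} and \ref{ThmSharp}.

\section{Preliminaries}\label{Prelim}

We write $\cL u:=\Delta_pu-u_t$, $\jx:=\max\{1,|x|\}$, and
$$
   \kappa:=\frac1{p-1},\qquad p':=1+\kappa=p\kappa,\qquad
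   \beta:=\frac1{1-\kappa}=\frac{p-1}{p-2}\quad(p>2).
$$
For $r,s>0$ we have the scaling rule
\begin{equation}\label{scale}
   \tilde u(x,t)=\frac{u(rx,r^ps^{2-p}t)}{s}
   \quad\Longrightarrow\quad
   \cL\tilde u(x,t)=r^ps^{1-p}(\cL u)(rx,r^ps^{2-p}t).
\end{equation}

We use the following classical facts. Interior estimates hold up to the top of
a cylinder.

\begin{enumerate}[(F1)]
\item \textbf{Compactness} (cf.\ \cite[Chapter III]{DB}). Weak solutions of
$\cL u=f$ satisfy interior H\"older estimates depending only on bounds for
$|u|$ and $|f|$. A locally uniform limit of solutions, with $f\to0$ locally
uniformly, solves $\cL v=0$.

\item \textbf{Gradient regularity} (cf.\ \cite[Chapters VIII--IX]{DB}). If
$\cL v=0$, then $\nabla v$ satisfies interior bounds and H\"older estimates in
$(x,t)$ depending only on a bound for $|v|$. By Schauder theory \cite{Li}, $v$
is therefore smooth near any point where $|\nabla v|\ge\delta>0$, with
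estimates depending in addition on $\delta$.

\item \textbf{Comparison.} Let $u,w$ be continuous on a closed bounded
cylinder, with $\cL u$ and $\cL w$ bounded. If $u\le w$ on the parabolic
boundary and $\cL u\ge\cL w$ a.e.\ in $\{u>w\}$, then $u\le w$. (Test with
$(u-w-\varepsilon)_+$.)

\item \textbf{Strong maximum principles.} A solution of a linear uniformly
parabolic equation, with bounded coefficients and no zero order term, is
constant in a cylinder if it attains its maximum or minimum at the centre of
the top \cite{Li}. A non-negative $p$-harmonic function in $\R^N$ with a zero
vanishes identically \cite{Va}.
\end{enumerate}

The blow-up limits will belong to the following classes.

\begin{definition}[{\bf Blow-up profiles}]
For $\gamma>0$, let $\cA_\gamma$ be the set of continuous weak solutions of
$\cL v=0$ in $\R^N\times(-\infty,0]$ that are non-decreasing in $t$ and satisfy
$0\le v\le\jx^\gamma$. Let
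$$
   \cB_\gamma:=\Big\{v\in\cA_\gamma:\ v(0,0)=0,\
   \max_{\overline B_1}v(\cdot,0)=1\Big\}.
$$
With the convention $\inf\emptyset=\infty$, set
$$
   \gamma_*:=\inf\{\gamma\ge1:\ \cB_\gamma\ne\emptyset\},\qquad
   q_*:=p-1-\frac p{\gamma_*}.
$$
\end{definition}

Thus $q<q_*$ if and only if $\alpha<\gamma_*$. Both classes increase with
$\gamma$. By (F1) and (F2), they are compact for locally uniform convergence of
$v$ and $\nabla v$.

If $p=2$, every $\cB_\gamma$ is empty by (F4), so $\gamma_*=\infty$ and $q_*=1$.
If $p>2$, then $(x_1+\beta^{p-1}t)_+^\beta$ belongs to $\cB_\beta$. Hence
$\gamma_*\le\beta$, that is, $q_*\le\frac1{p-1}$. In both cases
\begin{equation}\label{time}
   p-\gamma(p-2)>1\qquad\text{for }\gamma<\gamma_*.
\end{equation}

\section{Sharp growth estimates}\label{Growth}

We first estimate $u$ at the time of the free boundary point.

\begin{lemma}\label{LemBlow}
Let $\alpha\le\gamma<\gamma_*$ and $a>0$. Let $u$ be continuous in
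$\overline B_1\times(-1,0]$ and non-decreasing in $t$, with
$$
   0\le u\le1,\qquad u(0,0)=0,\qquad |\cL u|\le a^{p-1-q}u_+^q.
$$
Then $u(x,0)\le C\big(a|x|^\alpha+|x|^\gamma\big)$ in $\overline B_1$, where
$C=C(N,p,q,\gamma)$.
\end{lemma}

\begin{proof}
Otherwise, for each $k\ge1$ the estimate with $C=k$ fails for some $u_k$ and
$a_k$. Put
$$
   S_k(r):=\max_{\overline B_r}u_k(\cdot,0),\qquad
   \omega_k(r):=k(a_kr^\alpha+r^\gamma).
$$
Since $S_k(1)<\omega_k(1)$, there is a largest $r_k\in(0,1)$ with
$S_k(r_k)=\omega_k(r_k)=:s_k$. For $r_k\le r\le1$ we then have
$S_k(r)\le\omega_k(r)\le s_k(r/r_k)^\gamma$. From $kr_k^\gamma\le s_k\le1$ and
\eqref{time} we obtain
$$
   r_k\to0,\qquad \tau_k:=r_k^ps_k^{2-p}\le r_k^{p-\gamma(p-2)}\to0.
$$
Hence the domains of $v_k(x,t):=u_k(r_kx,\tau_kt)/s_k$ exhaust
$\R^N\times(-\infty,0]$. These functions are non-decreasing in $t$, and
$$
   0\le v_k\le\jx^\gamma,\qquad v_k(0,0)=0,\qquad
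   \max_{\overline B_1}v_k(\cdot,0)=1.
$$
By \eqref{scale},
$$
   |\cL v_k|\le\Big(\frac{a_kr_k^\alpha}{s_k}\Big)^{p-1-q}\jx^{\gamma q}
   \le k^{-(p-1-q)}\jx^{\gamma q}.
$$
By (F1), a subsequence converges to an element of $\cB_\gamma$. But
$\cB_\gamma$ is empty.
\end{proof}

A barrier carries the estimate to later times.

\begin{lemma}\label{LemForward}
Let $u$ be continuous in $\overline B_R\times[0,\tau)$, with $\cL u$ bounded
and non-negative. Suppose that $u\le A|x|^\alpha$ on the parabolic boundary,
where $A>0$. Then
$$
   u(x,t)\le2A\Big(|x|+(bA^{p-2}t)^{\frac1\theta}\Big)^\alpha,
   \qquad b:=2^{p-1}(N+p-2)\alpha^p.
$$
\end{lemma}

\begin{proof}
Fix $s\in(0,\tau)$ and define $r$ by $r^\theta=bA^{p-2}s$. Let
$\varrho:=(r^2+|x|^2)^{1/2}$ and $\phi:=\varrho^\alpha$. Since
$|\nabla\phi|\le\alpha\varrho^{\alpha-1}$ and
$D^2\phi\le\alpha^2\varrho^{\alpha-2}I$,
$$
   \Delta_p\phi\le(N+p-2)\alpha^p\varrho^{\alpha-\theta}
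   \le2^{1-p}b\,r^{-\theta}\phi .
$$
For $0\le t\le s$, the function $\Phi:=A(1+t/s)\phi$ therefore satisfies
$$
   \Delta_p\Phi\le bA^{p-1}r^{-\theta}\phi=A\phi/s=\Phi_t .
$$
As $\Phi\ge A|x|^\alpha$, (F3) gives
$u(x,s)\le2A\phi(x)\le2A(|x|+r)^\alpha$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmMain}}]
Statement \eqref{qstar} was proved in Section \ref{Prelim} for $p=2$. For $p>2$
it is completed by Theorem \ref{ThmLiouville} below. We prove (i) and (ii).

Fix $\gamma\in(\alpha,\gamma_*)$ depending only on $N,p,q$. Translate
$(x_0,t_0)$ to the origin, and put $L:=\|u\|_{L^\infty(\Omega_T)}$ and
$\rho:=d/2$. By the definition of $d$, the domain contains
$\overline B_\rho\times[-L^{2-p}\rho^p,0]$. Lemma \ref{LemBlow} applies to
$u(\rho x,L^{2-p}\rho^pt)/L$ with $a=\mathfrak M^{\alpha/p}\rho^\alpha/L$.
Together with monotonicity in time, it gives
\begin{equation}\label{twoterm}
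   u(x,t)\le C_1\Big(|x|^\alpha+L\Big(\frac{|x|}\rho\Big)^\gamma\Big)
   \qquad\text{for }|x|\le\rho,\ t\le0,
\end{equation}
with $C_1$ universal. By non-degeneracy (Corollary \ref{CorL}),
\begin{equation}\label{L}
   1\le CLd^{-\alpha}.
\end{equation}
Hence $u\le CLd^{-\alpha}|x|^\alpha$ for $|x|\le\rho$ and $t\le0$. For
$|x|>\rho$ the same bound follows from $u\le L$. This proves (ii).

Next let $R\le\rho$ be the largest radius with $L(R/\rho)^\gamma\le R^\alpha$.
By \eqref{twoterm}, $u(x,0)\le2C_1|x|^\alpha$ in $\overline B_R$. By (F1),
there is $\tau>0$, depending only on universal parameters, $d$ and $L$, such
that $u\le3C_1R^\alpha$ at all points of the domain with $|x|=R$ and
$0\le t<\tau$. Lemma \ref{LemForward} with $A=3C_1$ yields
$$
   u(x,t)\le C\big(|x|+t^{\frac1\theta}\big)^\alpha
   \qquad\text{for }|x|\le R,\ 0\le t<\tau.
$$
Combined with \eqref{L} and (ii), this proves (i).
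\end{proof}

\section{Non-degeneracy and a consequence}\label{Nondeg}

This section is independent of the previous one and holds for all $0\le q<1$.
The case $s=r^\theta$ of the next lemma is \cite[Theorem 1.1]{dSOS}.

\begin{lemma}[{\bf Non-degeneracy}]\label{LemND}
Let $u\ge0$ be a bounded weak solution of \eqref{eq}, let
$(x_0,t_0)\in\overline{\{u>0\}}$, and let
$Q:=B_r(x_0)\times(t_0-s,t_0]\Subset\Omega_T$. Then, with $c>0$ universal,
$$
   \max_{\partial_pQ}u\ge c\min\big\{r^\alpha,s^{\frac1{1-q}}\big\}.
$$
\end{lemma}

\begin{proof}
By continuity we may assume $u(x_0,t_0)>0$. For small universal $c$, the
function $\Psi:=c|x-x_0|^\alpha+c(t_0-t)^{\frac1{1-q}}$ satisfies
$$
   \cL\Psi\le\Big(c^{p-1-q}\alpha^{p-1}(N+\alpha q)+\frac{c^{1-q}}{1-q}\Big)\Psi^q
   \le\mathfrak m\Psi^q .
$$
Thus $\cL u\ge\cL\Psi$ in $\{u>\Psi\}$. Since $u>\Psi$ at $(x_0,t_0)$, (F3)
shows that $u>\Psi$ somewhere on $\partial_pQ$.
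\end{proof}

\begin{corollary}\label{CorL}
If $\mathrm K$ meets $\partial\{u>0\}$, then
$L:=\|u\|_{L^\infty(\Omega_T)}\ge c\,d^\alpha$, with $c>0$ universal.
\end{corollary}

\begin{proof}
Take $r=d/2$ and $s=L^{2-p}r^p$ in Lemma \ref{LemND}. Then either
$L\ge cr^\alpha$ or $L^{p-1-q}\ge c^{1-q}r^p$, and each gives the claim.
\end{proof}

\section{Global solutions}\label{Global}

Throughout this section $p>2$. This is automatic in Theorems \ref{ThmFalse}
and \ref{ThmSharp}, since $q<1$. Note first that
\begin{equation}\label{past}
   v(\cdot,t)\to0\ \text{ locally uniformly as }t\to-\infty,
   \qquad\text{for every }v\in\cB_\gamma .
\end{equation}
Indeed, by monotonicity and (F1), the backward time translates of $v$ converge
to a non-negative $p$-harmonic function vanishing at the origin. It is zero by
(F4).

\medskip
\noindent\textbf{A Liouville-type theorem.} The next result says that $q_*>0$,
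and that $q_*=\frac1{p-1}$ when $N=1$.

\begin{theorem}[{\bf Liouville}]\label{ThmLiouville}\
\begin{enumerate}[\rm(a)]
\item Every $v\in\cA_{p'}$ is independent of time. Consequently $\gamma_*>p'$.
\item If $N=1$, then $\gamma_*=\beta$.
\end{enumerate}
\end{theorem}

The idea of (a) is that the largest value of $v_t$ must be taken where
$\nabla v\ne0$. There the strong maximum principle applies, and it carries that
value backwards in time until $v$ becomes negative.

\begin{proof}[Proof of \rm(a)]
Write $\cA:=\cA_{p'}$, $k:=N+2$ and $C_0:=2^{p+1}k(p-1)$. Fix $\delta\in(0,1)$.
Call $(x,t)$ \textit{regular} for $v$ if $|\nabla v(x,t)|\ge\delta\jx^\kappa$.
Let $\mu$ be the least element of $[C_0\delta^{p-2},\infty]$ such that
$v_t\le\mu$ at all regular points of all $v\in\cA$.

\smallskip
\textit{Step 1: $\mu$ is finite, and if $\mu>C_0\delta^{p-2}$, it is attained at
a regular point $(y,0)$ of some $v\in\cA$.}
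Given $v\in\cA$ and $(x,t)$, put $R:=\jx$ and
\begin{equation}\label{resc}
   \tilde v(y,s):=R^{-p'}v(Ry,t+R^{p'}s).
\end{equation}
Then $\tilde v\in\cA$. This rescaling preserves time derivatives and divides
gradients by $R^\kappa$. So in the definition of $\mu$ it suffices to consider
the set
$$
   \big\{(v,y)\in\cA\times\overline B_1:\ |\nabla v(y,0)|\ge\delta\big\}.
$$
This set is compact, and $v_t(y,0)$ is continuous on it by (F2).

\smallskip
\textit{Step 2: $v(x,t)-v(x,t-h)\le\mu h$ everywhere, for all $v\in\cA$ and all
small $h>0$.}
Applying (F2) to \eqref{resc} gives $|\nabla v|\le C\jx^\kappa$. For small $h$
it also shows that $\nabla v(x,\cdot)$ oscillates by at most $\delta\jx^\kappa$
on time intervals of length $h$. Put
$$
   H:=\jx^{p'}+\frac1h\int_{t-h}^tv(x,s)\,ds,\qquad
   w:=H_t=\frac{v(x,t)-v(x,t-h)}h,\qquad z:=(w-\mu)_+ .
$$
Subtracting the equations at times $t$ and $t-h$ gives $w_t=\dv(M\nabla w)$
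weakly. The symmetric matrix $M\ge0$ is the average of the Jacobian of
$\xi\mapsto|\xi|^{p-2}\xi$ over the segment from $\nabla v(x,t-h)$ to
$\nabla v(x,t)$.

Suppose $z(x,t)>0$. Then some point of $\{x\}\times[t-h,t]$ is not regular, so
$|\nabla v|\le2\delta\jx^\kappa$ on this whole segment. Hence, at $(x,t)$, we
have $M\le(p-1)(2\delta\jx^\kappa)^{p-2}I$ and $|\nabla H|\le4\jx^\kappa$.
It follows that
\begin{equation}\label{key}
   \frac k2\,M\nabla H\cdot\nabla H\le C_0\delta^{p-2}\jx^{p'}
   \le\mu H\le HH_t\qquad\text{a.e.\ in }\{z>0\}.
\end{equation}
Now test the equation for $w$ with $zH^{-k}$. Young's inequality and
\eqref{key} give
\begin{align*}
   \frac d{dt}\int_{\R^N}\frac{z^2}{H^k}
   &=\int_{\R^N}\Big(-\frac{2M\nabla z\cdot\nabla z}{H^k}
     +\frac{2kz\,M\nabla z\cdot\nabla H}{H^{k+1}}
     -\frac{kz^2H_t}{H^{k+1}}\Big)\\
   &\le\int_{\R^N}\frac{kz^2}{H^{k+2}}
     \Big(\frac k2\,M\nabla H\cdot\nabla H-HH_t\Big)\le0 .
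\end{align*}
To justify the test, note that for fixed $h$ all these integrands, and the flux
$zH^{-k}M\nabla z$, are $O(\jx^{-Np'})$ uniformly in $t$. This bound is
integrable, so a spatial cut-off can be inserted and then removed.

For each $x$, $v(x,t)$ has a finite limit as $t\to-\infty$, so $z(x,t)\to0$. By
dominated convergence, $\int z^2H^{-k}\to0$ as $t\to-\infty$. This integral is
non-negative and non-increasing, so $z\equiv0$.

\smallskip
\textit{Step 3: $\mu=C_0\delta^{p-2}$.}
Suppose not. Take $v$ and $y$ from Step 1, put $\xi:=\nabla v(y,0)\ne0$, and
consider
$$
   J:=\{t\le0:\ \nabla v(y,t)=\xi,\ v_t(y,t)=\mu\}.
$$
This set contains $0$ and is closed by (F2). Let $t\in J$. In a small cylinder
whose top is centred at $(y,t)$, the function $v_t$ solves a linear uniformly
parabolic equation, and $v_t\le\mu$ by Step 2. By (F4), $v_t\equiv\mu$ there,
and so $\nabla v$ is independent of time there. Thus $J$ contains an interval
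$(t-\varepsilon,t]$. It follows that $J=(-\infty,0]$ and
$v(y,t)=v(y,0)+\mu t$, which contradicts $v\ge0$.

\smallskip
By Steps 2 and 3, $0\le v_t\le C_0\delta^{p-2}$ in the sense of distributions,
for all $v\in\cA$ and all $\delta\in(0,1)$. Hence $v_t=0$. In view of
\eqref{past}, the set $\cB_{p'}=\bigcap_{\gamma>p'}\cB_\gamma$ is empty. The
sets $\cB_\gamma$ are compact and nested, so one with $\gamma>p'$ is already
empty.
\end{proof}

\begin{proof}[Proof of \rm(b)]
Let $V\in\cB_\gamma$. We must show that $\gamma\ge\beta$. Since
$\Delta_pV=V_t\ge0$, the function $V$ is convex in $x$. After a reflection we
may therefore assume $V(1,0)=1$. For $R\ge2$, let $v$ be the rescaling
\eqref{scale} of $V$ with $r=R$ and $s=(2R)^\gamma$. Then $v=v_x=0$ at $x=0$,
and by convexity
$$
   0\le v\le1,\qquad 0\le v_x(x,t)\le v(2,t)\le1\qquad\text{for }0\le x\le1.
$$
Where $v_x>0$, both $v$ and $F:=v_x^{p-1}$ solve $\varphi_t=a\varphi_{xx}$, with
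$a:=(p-1)v_x^{p-2}$. For $0<\varepsilon\le1$, consider on
$[0,1]\times(-\infty,0]$ the function
$$
   P:=\eta F-g(v),\qquad \eta:=\varepsilon(1-x)^p,\qquad
   g(v):=2v-v^{2-\kappa}.
$$
Here $g\ge v$, $g'\le2$ and $g''=-cv^{-\kappa}$, with
$c:=(2-\kappa)(1-\kappa)>0$.

We have $P\le0$ at $x=0$ and $x=1$, and $F\to0$ uniformly as $t\to-\infty$ by
\eqref{past}. So if $P$ is positive somewhere, it has a positive maximum at a
point with $0<x<1$. At that point $v_x>0$, and hence $v>0$. The relations
$P_x=0$ and $P>0$ give, respectively,
$$
   \eta F_x=g'v_x-\eta'F\le(2+p)v_x,\qquad
   v^{-\kappa}v_x>\eta^{-\kappa}\ge\frac{\varepsilon^{-\kappa}}{1-x}.
$$
Since $\eta''\ge0$, we obtain
$$
   0\le\frac{P_t-aP_{xx}}a=-\eta''F-2\eta'F_x+g''v_x^2
   \le\frac{v_x}{1-x}\big(2p(2+p)-c\,\varepsilon^{-\kappa}\big).
$$
This is impossible for small $\varepsilon=\varepsilon(p)$.

Thus $P\le0$, and $v_x\le Cv^\kappa$ for $0\le x\le\frac12$. Integration gives
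$v(x,0)\le Cx^\beta$ there, with $C=C(p)$. At $x=1/R$ this reads
$(2R)^{-\gamma}\le CR^{-\beta}$. Letting $R\to\infty$ gives $\gamma\ge\beta$.
\end{proof}

\noindent\textbf{Counterexamples.} It remains to show that the restriction on
$q$ is necessary.

\begin{proof}[\textbf{Proof of Theorem \ref{ThmFalse}}]
(a) Here $\sigma:=q-\kappa>0$. For $\varepsilon>0$, the solution of
$$
   W'(s)=1+s^qW(s)^{-\kappa},\qquad W(0)=\varepsilon,
$$
satisfies $W\ge s$, and hence $1\le W'\le1+s^\sigma$. Letting
$\varepsilon\to0$ along a subsequence, we obtain a solution on $(0,\infty)$
with $s\le W\le s+s^{1+\sigma}$. Define $f=0$ on $(-\infty,0]$ and
$$
   \int_0^{f(\xi)}W(s)^{-\kappa}\,ds=\xi\qquad\text{for }\xi>0.
$$
The integral converges at $0$ because $\kappa<1$. It diverges at infinity
because $\kappa(1+\sigma)<\kappa(2-\kappa)<1$. So $f$ is defined on $\R$, and
$f'=W(f)^\kappa\ge0$. Both $f$ and $(f')^{p-1}=W(f)$ are $C^1$, and
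$$
   \big((f')^{p-1}\big)'=f'+f^q.
$$
Hence $u:=f(x_1+t-1)$ is admissible in $B_1\times(0,2)$, with
$\lambda_0\equiv1$, and $(0,1)$ is a free boundary point. From $W\ge s$ we get
$u(x,1)\ge(x_1/\beta)_+^\beta$. Since $q>\kappa$ is equivalent to
$\alpha>\beta$, the estimate \eqref{E} fails.

(b) Here $\alpha=\beta$, $\theta=1$ and $\beta q=\beta-1$. For $A\ge1$ put
$$
   u:=A\big(x_1+c(t-1)\big)_+^\beta,\qquad
   c:=A^{p-2}\beta^{p-1}-A^{q-1}/\beta>0 .
$$
This is admissible in $B_1\times(0,1+1/c)$, with $\lambda_0\equiv1$ and
$\|u\|_{L^\infty}=2^\beta A$. For $\mathrm K=\{(0,1)\}$ we have $d=1$. At $x=0$
and any $t>1$, \eqref{E} requires $\mathfrak C\ge(c/2)^\beta$. This tends to
infinity with $A$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ThmSharp}}]
Take $\gamma\in(\gamma_*,\alpha)$, $v\in\cB_\gamma$ and $e\in\overline B_1$
with $v(e,0)=1$. Given $R\ge2$, use \eqref{past} to choose $S\ge(2R)^p$ with
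$v(\cdot,-S)\le\frac14$ in $B_R$. Put $\varepsilon:=(4SR^{\gamma q})^{-1}$.
Let $u$ solve
$$
   \cL u=\varepsilon u_+^q\ \text{ in }B_R\times(-S,S),\qquad
   u=\big(v(x,\min\{t,0\})-\tfrac14\big)_+\ \text{ on the parabolic boundary}.
$$
The data are continuous and, as $q>0$, the absorption is continuous and
non-decreasing. So this problem has a weak solution continuous up to the
boundary (cf.\ \cite[Chapter 2]{Lio} and \cite[Chapter III]{DB}).

By (F3), $0\le u\le R^\gamma$. Comparison with its time translates shows that
$u$ is non-decreasing in $t$. Since $0\le\cL u\le\frac1{4S}$, (F3) also gives
$$
   v-\frac14-\frac{t+S}{4S}\le u\le v\qquad\text{for }t\le0.
$$
Thus $u(0,0)=0$ and $u(e,0)\ge\frac12$. So $u$ has a free boundary point
$(y,0)$ with $y$ on the segment from $0$ to $e$.

Define $A$ by $A^{p-1-q}R^p\varepsilon=1$. By \eqref{scale},
$U(x,t):=Au(Rx,A^{p-2}R^pt)$ is, up to a time translation, an admissible
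solution with $\Omega=B_1$ and $\lambda_0\equiv1$. It satisfies
$A/2\le\|U\|_{L^\infty}\le AR^\gamma$. For
$\mathrm K=\overline B_{1/2}\times\{0\}$, the choice of $S$ gives $d=\frac12$.
When $R>1/r$, the estimate \eqref{E} at the free boundary point $(y/R,0)$
would imply
$$
   A/2\le U(e/R,0)\le\mathfrak C\,AR^{\gamma-\alpha}.
$$
This is false for large $R$.
\end{proof}

\end{document}
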